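# The Price and Windfall of Malice in Nonatomic Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study congestion games in which part of the traffic belongs to a malicious player, who tries to maximize the delay of everyone else. Babaioff, Kleinberg and Papadimitriou defined the price of malice as the relative rate at which this delay changes when traffic turns malicious. They showed by example that it can be large and that it can be negative (a "windfall"), and left upper bounds open. We prove that in a network with $n$ vertices and latencies of relative slope at most $d$, the price of malice lies between $-d\lfloor n/2\rfloor$ and $d(\lfloor n/2\rfloor-1)$. Both bounds are sharp for $n\ge6$ and $d\ge1$. In general congestion games with $m$ edges, the worst case is $d\,m^{(1/2+o(1))m}$ in both directions. A windfall larger than $d$ requires Braess's paradox, and this threshold is sharp. A network excludes windfalls for all amounts of malicious traffic if and only if it is a series composition of bundles of parallel paths. Finally, computing an approximate equilibrium in an acyclic network with convex piecewise linear latencies is PPAD-complete.

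**Index Terms:** Nonatomic games; selfish routing; malicious players; Braess's paradox.

## 1 Introduction

Models of selfish routing assume that every user wants to arrive quickly. Communication networks also carry traffic whose purpose is to slow others down. Its sender does not care about its own delay, so it can take long detours, visit many bottlenecks, and randomize its targets. The other users adapt their routes, and this in turn changes which targets are attractive.

The net effect is hard to predict. A malicious unit can congest many routes at once. It can also be drawn to an edge that the other users easily avoid, and so relieve the edges that determine their delay. Babaioff et al. (2009) formalized this interaction and gave examples of both effects. They left open how large either effect can be. Their work also raises the questions of which networks admit a windfall, how windfalls relate to Braess's paradox, and how hard equilibria are to compute.

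In this article, we address these questions. Our main tool compares the malicious traffic with a change in ordinary demand.

### 1.1 Our Model and Contributions

We use the model of Babaioff et al. (2009). A fraction $\varepsilon$ of the demand is malicious. The rest is routed in Wardrop equilibrium with respect to expected latencies. The price of malice is the relative change in delay per unit of $\varepsilon$, as $\varepsilon\to0$ (Section 3). Different equilibria can have different delays (Section 2), and our bounds hold for all of them.

We first place the equilibrium delay between the delays of two games without malice (Proposition 1). This yields sharp bounds on both the price and the windfall of malice in networks (Theorem 1). For general congestion games, the same comparison involves determinants of 0/1 matrices, and the resulting superexponential growth does occur (Theorem 2).

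We then study when windfalls arise. Without Braess's paradox the windfall is at most $d$, and it can be arbitrarily close to $d$ (Theorem 3). Series-parallel networks admit no windfall to first order, and none at all when latencies are convex (Proposition 2). For general latencies the class of immune networks is strictly smaller, and we determine it (Theorem 4). Finally, we prove that computing an approximate equilibrium is PPAD-complete (Theorem 5).

Proofs that are not given in the text appear in the appendices.

### 1.2 Related Work

*Malicious users.* Karakostas and Viglas (2007) introduced malicious flow into selfish routing and compared equilibria with a centrally coordinated benchmark. Moscibroda et al. (2006), Roth (2008) and Gairing (2008) study different notions of malice in games with finitely many players. The closest upper bound that we know is due to Meir and Parkes (2018). They bound the cost of one population, whatever the others do, using a homogeneous game whose whole demand is multiplied by the serial-parallel width of the network. They observe that this rules out a positive price of malice in series-parallel networks. For larger width, their bound does not approach the original delay as $\varepsilon\to0$, so it does not bound the price of malice. Our comparison multiplies only the malicious demand, and it is two-sided.

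*Sensitivity of equilibria.* Englert et al. (2010) bound the effect of a change in demand under polynomial latencies, and Lemma 1 is a version of their bound. Its proof uses the optimal value of the potential as a function of population size, which Wu et al. (2021) analyze for Bayesian routing games. Kleer and Schäfer (2019) give tight bounds for relative perturbations of latencies. Those bounds do not settle our problem, because malicious flow on a lightly loaded edge can change its latency by an arbitrarily large multiple of $\varepsilon$ in relative terms. Our use of subdeterminants follows the sensitivity theory of linear programs (Cook et al. 1986).

*Braess's paradox.* Milchtaich (2006) showed that series-parallel networks are the undirected networks free of the paradox. Roughgarden (2006) and Lin et al. (2011) bound its severity by comparing the distance labels of two equilibria. We use such a comparison in Lemma 2.

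## 2 Motivating Example

Consider a network with an edge $e_1$ from $s$ to a middle vertex, two parallel edges $e_2,e_3$ from there to $t$, and an edge $e_4$ from $s$ to $t$. The latencies are
$$\ell_1(z)=\min\{z,4\},\qquad \ell_2(z)=3(z-2)^+,\qquad \ell_3(z)=2,\qquad \ell_4(z)=z+2 .$$
We list flows by their loads on $e_2,e_3,e_4$. With eight units of rational demand, the Wardrop flow is $(8/3,\,4/3,\,4)$ and the delay is $6$.

Now let two of the eight units be malicious. The malicious player never prefers $e_3$ to $e_2$, so suppose that it sends $h$ through $e_2$ and $2-h$ through $e_4$.

If the rational flow is $(7/6,\,4/3,\,7/2)$, its total delay has slopes $-1$, $5/2$ and $0$ in $h$ on the intervals $[0,5/6]$, $[5/6,3/2]$ and $[3/2,2]$. Thus $h=3/2$ is a best response. It restores the Wardrop loads, so we have an equilibrium with delay $6$.

If the rational flow is $(1,2,3)$, its total delay is $34$ for every $h$. Let the malicious player choose $h=2$ with probability $2/3$ and $h=0$ otherwise. The expected latencies of the four edges are $11/3,\,2,\,2,\,17/3$. This is an equilibrium with delay $17/3<6$.

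Hence the equilibrium delay is not unique, and malice can help the rational users even in a series-parallel network.

## 3 Model

### 3.1 Environment

A congestion game has a set $E$ of $m$ edges, a nonempty family of subsets of $E$ called *routes*, and a demand $v>0$. Each edge has a continuous nondecreasing latency $\ell_e:[0,\infty)\to[0,\infty)$. In a *network game*, the routes are the simple $s$–$t$ paths of a directed multigraph with $n$ vertices, and every vertex and edge lies on a route.

A flow $f$ assigns an amount $f_P\ge0$ to each route. Its value is $|f|=\sum_Pf_P$, and its loads are $f_e=\sum_{P\ni e}f_P$. For $c\in\mathbb R^E$, write $c(P)=\sum_{e\in P}c_e$ and $c\cdot f=\sum_ec_ef_e=\sum_Pf_P\,c(P)$.

We say that $f$ is *supported* by $c\ge0$ with *delay* $D=\min_Pc(P)$ if $c(P)=D$ whenever $f_P>0$. In a network, the $c$-distances $\pi$ from $s$ then satisfy
$$c_e\ge\pi(j)-\pi(i)\quad\text{for } e=(i,j),\qquad\text{with equality if } f_e>0. \tag{1}$$
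In particular, $c(P)=D$ for every route all of whose edges carry $f$.

A *Wardrop flow* is a flow $x$ supported by $\ell(x)=(\ell_e(x_e))_e$. The Wardrop flows of value $u$ are the minimizers of
$$\Phi(x)=\sum_e\int_0^{x_e}\ell_e(z)\,dz$$
among flows of that value, and they all have the same edge latencies (Beckmann et al. 1956). We denote their delay by $L(u)$.

A game has *relative slope at most $d$* if each $\ell_e$ is continuously differentiable and $z\ell_e'(z)\le d\,\ell_e(z)$. Polynomials of degree at most $d$ with nonnegative coefficients qualify. It suffices to assume this on $[0,v]$, since each latency can be continued beyond $v$ by a power function.

In our constructions, a *prohibitive* edge has a constant latency exceeding $1+\sum_e\ell_e(v)$, where the sum is over the non-prohibitive edges. A route without prohibitive edges is *cheap*. Rational users take only cheap routes, but the malicious player may take any route.

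### 3.2 Game with a Malicious Player

The malicious player controls $w=\varepsilon v$ units, where $0<\varepsilon<1$. It chooses a distribution $\gamma$ over flows $g$ of value $w$, with mean $\bar g$. The rational flow $f$ has value $v-w$. The expected latencies and the *damage* are
$$c_e=\mathbb E_\gamma\,\ell_e(f_e+g_e),\qquad C(f,g)=\sum_ef_e\,\ell_e(f_e+g_e).$$
The pair $(f,\gamma)$ is an *equilibrium* if $f$ is supported by $c$ and $g$ almost surely maximizes $C(f,\cdot)$. It is *pure* if $\gamma$ is a point mass. Its delay $D$ satisfies
$$(v-w)D=\max_gC(f,g). \tag{2}$$
Equilibria exist (Babaioff et al. 2009). Indeed, both best-response correspondences have closed graphs and nonempty convex values, so the Fan–Glicksberg theorem applies.

When $L(v)>0$, we define
$$\mathrm{POM}^+=\limsup_{\varepsilon\to0}\ \sup\frac{D-L(v)}{\varepsilon L(v)},\qquad \mathrm{POM}^-=\liminf_{\varepsilon\to0}\ \inf\frac{D-L(v)}{\varepsilon L(v)},$$
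where the inner extrema are over all equilibria. If the two agree, their value is the *price of malice* $\mathrm{POM}$. If it is negative, its absolute value is the *windfall of malice*.

We will use the following observation several times.

**Observation 1.** Along a sequence of equilibria with $w\to0$, every limit point $x$ of the rational flows is a Wardrop flow of value $v$, by continuity. Suppose that $f\to x$ and that the latencies are continuously differentiable. Then $\partial C/\partial g_P$ converges, uniformly in $g$, to the *score* $\sum_{e\in P}x_e\ell_e'(x_e)$. Hence best responses eventually use only routes of maximum score.

## 4 Bounds on the Price of Malice

In this section, we compare malicious flow with a change in demand. We then apply the comparison to networks and to general congestion games.

### 4.1 Equivalent Demand

We start with the effect of demand alone.

**Lemma 1.** *If the relative slope is at most $d$, then $L(u)/u^d$ is nonincreasing in $u>0$.*

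For a network, let $k$ be half the largest number of vertices on a route, rounded down. Thus $k\le\lfloor n/2\rfloor$. Let $H=(m+1)^{(m+1)/2}$, and define
$$(K^-,K^+,M)=\begin{cases}(k,\ k-1,\ n)&\text{for network games},\\ (H,\ H,\ (m+1)H)&\text{for general games}.\end{cases}$$

**Lemma 2.** *Let flows $f$ and $x$ be supported by $c'$ and $c$, respectively, and let the delay of $f$ exceed that of $x$ by $\delta>0$. Then there is $U\in\mathbb R^E$ such that:*

*(a) $U\cdot f\le|f|$ and $U\cdot x\ge|x|$;*

*(b) $c'_e-c_e\ge\delta/M$ if $U_e>0$, and $c'_e-c_e\le-\delta/M$ if $U_e<0$;*

*(c) $-K^-\le U(P)-1\le K^+$ for every route $P$.*

In a network, $U$ records the direction in which edges cross a cut. A unit of malicious flow on $P$ then counts as $U(P)$ units of ordinary demand. The next proposition makes this precise.

**Proposition 1.** *In any equilibrium, let $y=f+\bar g$ and $\xi=\max_e|c_e-\ell_e(y_e)|$. Then*
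$$L(v-K^-w)-M\xi\ \le\ D\ \le\ L(v+K^+w)+M\xi,$$
*where the first inequality assumes $K^-w<v$.*

*Proof.* Suppose that the second inequality fails. Apply Lemma 2 to $f$ and a Wardrop flow $x$ of value $v+K^+w$, so that $\delta/M>\xi$. If $U_e>0$, then (b) gives $\ell_e(y_e)>\ell_e(x_e)$, and hence $y_e>x_e$. Likewise, $U_e<0$ gives $y_e<x_e$. By (a), $U\ne0$. Therefore
$$v+K^+w\le U\cdot x<U\cdot y\le(v-w)+(1+K^+)w,$$
a contradiction.

Suppose that the first inequality fails. Take a Wardrop flow $x$ of value $v-K^-w$, and apply Lemma 2 with the roles of the two flows exchanged. Now $x_e-y_e$ has the sign of $U_e$ whenever $U_e\neq0$. Therefore
$$v-K^-w\ge U\cdot x>U\cdot y\ge(v-w)+(1-K^-)w,$$
again a contradiction. ∎

The error $\xi$ vanishes if the equilibrium is pure or the latencies are affine. For continuously differentiable latencies, expanding $\ell_e$ at $y_e$ gives $\xi\le w\,\omega(w)=o(w)$, where $\omega$ is a common modulus of continuity of the $\ell_e'$ on $[0,v]$. Thus, by Lemma 1, every equilibrium of a game with relative slope at most $d$ satisfies
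$$\big((1-K^-\varepsilon)^+\big)^dL(v)-M\xi\ \le\ D\ \le\ (1+K^+\varepsilon)^dL(v)+M\xi. \tag{3}$$

### 4.2 Networks

**Theorem 1.** *In every network game with relative slope at most $d$,*
$$-dk\ \le\ \mathrm{POM}^-\ \le\ \mathrm{POM}^+\ \le\ d(k-1).$$
*For $d\ge1$, networks with $2k$ vertices attain the upper bound for every $k\ge1$, and come arbitrarily close to the lower bound for every $k\ge3$.*

The bounds follow from (3) as $\varepsilon\to0$, and the examples are in Appendix A. Subdividing an edge extends the examples to odd $n$.

For pure equilibria and for affine latencies, (3) holds at every $\varepsilon$ with no error term. In general, the error term cannot be dropped. On $N$ parallel edges with latency $z^2$, it is an equilibrium to spread $f$ evenly and to attack one uniformly random edge. Then $D/L(v)\ge\varepsilon^2N$, although $k=1$.

### 4.3 General Congestion Games

**Theorem 2.** *In every game with $m$ edges and relative slope at most $d$, we have $|\mathrm{POM}^\pm|\le d\,(m+1)^{(m+1)/2}$. For $d\ge1$, the suprema of $\mathrm{POM}$ and of $-\mathrm{POM}$ over these games are both $d\,m^{(1/2+o(1))m}$.*

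The upper bound is again (3). The examples use the ill-conditioned 0/1 matrices of Alon and Vu (1997).

## 5 Windfall of Malice and Network Structure

We first relate windfalls to Braess's paradox, and then characterize the networks that exclude them.

### 5.1 Relation to Braess's Paradox

Call a game *Braess-free* if replacing its latencies by pointwise larger ones never lowers $L(u)$ for any $u\le v$. This covers the removal of edges.

**Theorem 3.** *Every Braess-free game with relative slope at most $d$ has $\mathrm{POM}^-\ge-d$. For $d\ge1$, there are Braess-free network games on four vertices whose price of malice is arbitrarily close to $-d$.*

Thus a windfall of up to $d$ can arise simply because the malicious units leave the edges that determine the delay. Anything larger needs Braess's paradox.

A network is *series-parallel* if it is built from single edges by series and parallel composition.

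**Proposition 2.** *Consider a series-parallel network.*

*(i) If the latencies are convex, then $D\ge L(v)$ in every equilibrium, for every $w$.*

*(ii) If the latencies are continuously differentiable, then $\mathrm{POM}=0$.*

The inequality $\mathrm{POM}^+\le0$ is essentially the observation of Meir and Parkes (2018). The lower bounds rely on the malicious player's optimality.

### 5.2 Immune Networks

A network is *immune* if $D\ge L(v)$ for all latencies, all $v>w>0$ and all equilibria. By Section 2, being series-parallel is not enough. A *bundle* is a network consisting of one or more internally disjoint $s$–$t$ paths.

**Theorem 4.** *A network is immune if and only if it is a series composition of bundles. In every other network, there are piecewise linear latencies and $v>w>0$ such that every equilibrium has $D<L(v)$.*

For Braess's paradox, necessity in such a characterization is proved by embedding one small example and making the other edges prohibitive. That method fails here, since the malicious player can still use those edges. We therefore use two constructions, and choose between them according to which additional routes exist.

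## 6 Complexity of Equilibria

For $\eta>0$, an *$\eta$-equilibrium* is an explicitly listed pair $(f,\gamma)$, with $\gamma$ finitely supported, such that
$$f_P>0\ \Rightarrow\ c(P)\le\min_{P'}c(P')+\eta,\qquad \mathbb E_\gamma C(f,g)\ge\max_gC(f,g)-\eta .$$

**Theorem 5.** *Given an acyclic network with convex piecewise linear latencies, and $v,w,\eta$, all with rational data, finding an $\eta$-equilibrium is PPAD-complete. It remains hard when each latency has at most two pieces.*

In the reduction, the malicious route selects an action for each player of a polymatrix game. The rational users respond to the resulting probabilities, and their response makes the damage from each action reflect its payoff.

## 7 Concluding Remarks

We determined the extreme values of the price and windfall of malice in networks, and their growth rate in general congestion games. We also found the size beyond which a windfall requires Braess's paradox, characterized the immune networks, and classified the complexity of equilibria in the convex acyclic case.

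Two questions remain. Theorem 4 allows any amount of malicious flow, and we have not characterized the networks that admit a first-order windfall, that is, $\mathrm{POM}^-<0$ with smooth latencies. Proposition 2 shows that they are not series-parallel. We have also not determined the best lower bound in Theorem 1 for $k=2$.

## A Supplementary Material for Section 4

*Proof of Lemma 1.* Let $\Psi(u)$ be the minimum of $\Phi$ over flows of value $u$, and let $x$ attain it. The slope condition gives $\ell_e(\tau z)\le\tau^d\ell_e(z)$ for $\tau\ge1$, and the reverse inequality for $0<\tau\le1$. Since $\ell(x)\cdot x=uL(u)$, for every $u'>0$ we have
$$\Psi(u')-\Psi(u)\le\Phi\big(\tfrac{u'}ux\big)-\Phi(x)=\int_1^{u'/u}\sum_ex_e\ell_e(\tau x_e)\,d\tau\le\frac{L(u)}{u^d}\cdot\frac{u'^{\,d+1}-u^{d+1}}{d+1}.$$
Adding the same inequality with $u$ and $u'$ exchanged gives
$$\Big(\frac{L(u)}{u^d}-\frac{L(u')}{u'^{\,d}}\Big)\big(u'^{\,d+1}-u^{d+1}\big)\ge0. \qquad ∎$$

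*Proof of Lemma 2.* **Networks.** Let $\pi'$ and $\pi$ be the distances from $s$ under $c'$ and $c$, and put $h=\pi'-\pi$. Then $h(s)=0$ and $h(t)=\delta$. Since $h$ takes at most $n$ values, there is $\theta\in[0,\delta)$ such that none lies in $(\theta,\theta+\delta/n)$. The set $S=\{i:h(i)\le\theta\}$ contains $s$ but not $t$. Define
$$U_e=\begin{cases}1&\text{if $e$ leaves $S$ and }x_e>0,\\-1&\text{if $e$ enters $S$ and }f_e>0,\\0&\text{otherwise.}\end{cases}$$
The value of a flow is its load leaving $S$ minus its load entering $S$, which gives (a).

Let $e=(i,j)$. By (1), $U_e=1$ implies $c'_e-c_e\ge h(j)-h(i)\ge\delta/n$. Similarly, $U_e=-1$ implies $c'_e-c_e\le h(j)-h(i)\le-\delta/n$. This is (b).

The edges on which a route leaves $S$ are vertex-disjoint. Hence the route leaves $S$ at most $k$ times and enters it at most $k-1$ times, which gives (c).

**General games.** Put $z=(c'-c)/\delta$, and fix a closed orthant containing $z$. Let $\mathcal K$ be the set of $U$ in this orthant with $U(P)\le1$ whenever $f_P>0$, and $U(P)\ge1$ whenever $x_P>0$. Then $z\in\mathcal K$, and every point of $\mathcal K$ satisfies (a).

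The polyhedron $\mathcal K$ contains no line. So $z$ is a convex combination of at most $m+1$ vertices, plus a recession direction. All these vectors lie in the orthant. Hence some vertex $U$ satisfies $|U_e|\le(m+1)|z_e|$ for every $e$.

This vertex solves $AU=b$, where $A$ is a nonsingular $m\times m$ 0/1 matrix and $b$ is a 0/1 vector. By Cramer's rule and Hadamard's inequality, each nonzero $U_e$ has absolute value at least $1/H$. This gives (b). Finally,
$$\det\begin{pmatrix}A&b\\ \mathbf 1_P^{\mathsf T}&1\end{pmatrix}=\big(1-U(P)\big)\det A .$$
The left side has absolute value at most $H$, and $|\det A|\ge1$. This gives (c). ∎

The next lemma turns a combinatorial pattern into a game with a prescribed price of malice.

**Lemma A.1.** *Let each edge be labeled congestible, constant or prohibitive. Give each congestible edge a level $\lambda_e>0$ and each constant edge a level $\lambda_e\ge0$. Assume that:*

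*(i) every cheap route has total level $1$, and one cheap route is a single congestible edge $e_0$ that lies on no other cheap route;*

*(ii) the incidence matrix $A$ of cheap routes against congestible edges is square and nonsingular;*

*(iii) among all routes, a unique route $P^*$ maximizes the total level of its congestible edges.*

*Let $U=A^{-1}\mathbf 1$, extended by zero to the other edges. For every $d\ge1$, there are games on these routes, with relative slope at most $d$, whose price of malice is arbitrarily close to $d\,(U(P^*)-1)$.*

*Proof.* Let $x$ put one unit on $\{e_0\}$ and $\tau>0$ on every other cheap route, and let $v=|x|$. Give constant edges latency $\lambda_e$, and congestible edges latency $\lambda_e(z/x_e)^d$. Then $x$ is a Wardrop flow with delay $1$. It is the only one, because the congestible loads are unique and $A$ is nonsingular. A congestible edge contributes $d\lambda_e$ to the score.

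By Observation 1, in every equilibrium with small $w$, the flow $f$ uses all cheap routes and the malicious flow is entirely on $P^*$. Put $\delta=D-1$, which tends to $0$ with $w$. By (ii), $c_e=\lambda_e+\delta U_e$ on congestible edges. Their total loads are therefore $y_e=x_e(1+\delta U_e/\lambda_e)^{1/d}$. Since $U(P)=1$ on cheap routes,
$$w\,(U(P^*)-1)=U\cdot y-U\cdot x=\frac\delta d\sum_e\frac{x_eU_e^2}{\lambda_e}+O(\delta^2),$$
where the sum is over congestible edges. Hence
$$\mathrm{POM}=\frac{d\,v\,(U(P^*)-1)}{\sum_ex_eU_e^2/\lambda_e}.$$
Both $v$ and the denominator tend to $1$ as $\tau\to0$. ∎

*Proof of sharpness in Theorem 1.* **Upper bound.** This is essentially the example of Babaioff et al. (2009). Take vertices $a_1=s,b_1,\dots,a_k,b_k=t$. The edges $a_i\to b_i$ have latency $z^d$. The edges $s\to a_i$ for $i>1$ and $b_i\to t$ for $i<k$ have latency $0$. The edges $b_i\to a_{i+1}$ are prohibitive.

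One route contains every edge $a_i\to b_i$. So every best response puts $w$ on each such edge that carries rational flow. An edge $a_i\to b_i$ without rational flow would give a strictly shorter route. Hence all $k$ edges have load $(v-w)/k+w$, and $D/L(v)=(1+(k-1)\varepsilon)^d$.

**Lower bound.** Let $q=k-1\ge2$. Take vertices $s,t,a_1,b_1,\dots,a_q,b_q$ and the following edges.

| Edges | Label | Level |
|---|---|---|
| $s\to t$ | congestible | $1$ |
| $s\to a_2$ and $b_1\to t$ | congestible | $1/6$ |
| $a_i\to b_i$ for all $i$ | congestible | $2/3$ |
| $a_2\to t$ and $s\to b_1$ | constant | $5/6$ |
| $a_2\to a_i$ for $i\ne2$, and $b_i\to b_1$ for $i\ne1$ | constant | $0$ |
| $s\to a_1$, $b_q\to t$, and $b_i\to a_{i+1}$ for $i<q$ | prohibitive | |

The cheap routes are $st$, $sa_2t$, $sb_1t$, and one route through each edge $a_i\to b_i$. Each of the latter also uses $s\to a_2$ and $b_1\to t$. All have level $1$. The matrix $A$ is triangular with unit diagonal. It gives $U=1$ on the first three congestible edges and $U=-1$ on each $a_i\to b_i$.

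The only edges from a vertex $b_i$ to a vertex $a_j$ have $j=i+1$. Hence $P^*=sa_1b_1\cdots a_qb_qt$ is the only route containing all edges $a_i\to b_i$. Its congestible level is $2q/3$. Every other route has congestible level at most $\max\{1,\,2(q-1)/3+1/3\}<2q/3$. Lemma A.1 applies with $U(P^*)-1=-k$. ∎

*Proof of Theorem 2.* It remains to give the examples. Alon and Vu (1997) proved that there are nonsingular $N\times N$ 0/1 matrices $B$ whose inverse has an entry of absolute value $\chi=N^{(1/2+o(1))N}$. Let $z$ be the column of $B^{-1}$ containing this entry, so that $Bz$ is the $j$-th unit vector for some $j$. Some row of $B$ contains the large coordinate, and the entries of $z$ in that row sum to $0$ or $1$. Thus $z$ has entries of both signs with absolute value at least $(\chi-1)/N$.

Let $J=\lceil\log_2(N+1)\rceil$. The congestible edges are the $N$ columns of $B$ and an edge $h$, each of level $2^{-J}$, together with edges $e_0,e_1$ of level $1$. Add constant edges of levels $2^{-1},\dots,2^{-J}$ and one prohibitive edge. Thus $m=N+J+4$.

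The cheap routes are $\{e_0\}$, $\{e_1\}$, $\{h\}$, the support of row $j$, and the support of each other row together with $h$. Pad each of them with constant edges to total level $1$, using a binary expansion. The matrix $A$ is nonsingular because $B$ is. The vector $U$ equals $1$ on $e_0,e_1,h$ and equals $z$ on the columns.

There is one further route $P^*$, consisting of $e_0$, $e_1$, a column $i$ and the prohibitive edge. It satisfies (iii), and $U(P^*)-1=1+z_i$. Choose $i$ so that $z_i$ is large with the desired sign, and apply Lemma A.1. Other values of $m$ are obtained by adding unused edges. ∎

## B Supplementary Material for Section 5

**Lemma B.1.** *Let $y$ be a nonzero flow in a series-parallel network.*

*(a) If $x$ is a flow with $|x|\le|y|$, then some route has $y_e\ge x_e$ and $y_e>0$ on all its edges.*

*(b) For every route $P$, there is a route $P'$ all of whose edges carry $y$, and which contains every edge of $P$ that carries $y$.*

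*Proof.* Part (a) is standard (Milchtaich 2006). Both parts follow by induction, and are trivial for a single edge. In a series composition, concatenate the routes found in the two components. In a parallel composition, for (a), recurse into a component in which $y$ has positive value at least that of $x$. For (b), recurse into the component containing $P$ if it carries $y$, and otherwise take any route used by $y$. ∎

We call the replacement of each $P$ by $P'$ *rerouting into $y$*.

*Proof of Theorem 3.* In equilibrium, $f$ is a Wardrop flow of value $v-w$ for the larger latencies $z\mapsto\mathbb E_\gamma\ell_e(z+g_e)$. In a Braess-free game, Lemma 1 therefore gives $D\ge L(v-w)\ge(1-\varepsilon)^dL(v)$.

For sharpness, take vertices $s,p,q,t$. Include a congestible edge $s\to t$ of level $1$, and congestible edges $p\to t$ and $s\to q$ of level $1/3$. Join $s$ to $p$ by two edges of level $2/3$, one congestible and one constant. Join $q$ to $t$ in the same way. Finally, add a prohibitive edge $p\to q$.

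There are five cheap routes and five congestible edges, and $A$ is triangular with unit diagonal. The vector $U$ vanishes on the two congestible edges of level $2/3$. The route $P^*$ through both has congestible level $4/3$, while all other routes have at most $1$. Lemma A.1 gives prices of malice tending to $-d$.

These games are Braess-free. Suppose that larger latencies had a Wardrop flow $y$ of value $u\le v$ with delay below $L(u)$. Both $y$ and an original Wardrop flow $x$ of value $u$ avoid $p\to q$, and the rest of the network is series-parallel. Take the route given by Lemma B.1(a). Its new latency equals the delay of $y$ by (1), and is at least $L(u)$ because $y\ge x$ along it. This is a contradiction. ∎

*Proof of Proposition 2.* (i) Let $g$ be a best response, and let $g'$ be its rerouting into $f$. Then $g'_e\ge g_e$ whenever $f_e>0$. Since $g$ is optimal, $\ell_e(f_e+g'_e)=\ell_e(f_e+g_e)$ on all these edges.

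The flow $y=f+\mathbb E g'$ has value $v$ and uses only edges that carry $f$. On these edges, Jensen's inequality gives $c_e\ge\ell_e(y_e)$. Apply Lemma B.1(a) to $y$ and a Wardrop flow $x$ of value $v$. By (1), the resulting route $Q$ satisfies
$$D=c(Q)\ge\sum_{e\in Q}\ell_e(y_e)\ge\sum_{e\in Q}\ell_e(x_e)\ge L(v).$$

(ii) Let $x$ be a Wardrop flow of value $v$. By Lemma B.1(a), some route $Q$ has $x_e\ge f_e+\bar g_e$ and $x_e>0$ throughout. Hence $D\le c(Q)\le L(v)+m\xi=L(v)+o(w)$.

For the converse, take any sequence of equilibria with $w\to0$. Pass to a subsequence on which $f$ converges to a Wardrop flow $x$ and $\bar g/w$ converges to a unit flow $p$. By Observation 1, $p$ uses only routes of maximum score. Let $p'$ be its rerouting into $x$. Rerouting keeps every edge with $x_e\ell'_e(x_e)>0$, and by maximality adds none. So $p'_e=p_e$ on those edges.

Put $y=f+wp'$. We claim that $c_e\ge\ell_e(y_e)-o(w)$ on every edge.

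- If $x_e\ell_e'(x_e)>0$, then $y_e=f_e+\bar g_e+o(w)$, and $\xi=o(w)$.
- If $\ell'_e(x_e)=0$, then $\ell_e$ varies by $o(w)$ on $[f_e,f_e+w]$.
- If $x_e=0$, then $y_e=f_e$.

For small $w$, every edge that carries $y$ also carries $f$. The last step of (i) now gives $D\ge L(v)-o(w)$. ∎

*Proof of Theorem 4.* In a series composition, flows in the components can be chosen independently, and latencies and damage add. Thus an equilibrium restricts to an equilibrium of each component, and the delays add.

**Sufficiency.** It suffices to consider a bundle, and we treat each of its paths as one edge. Let $x$ be a Wardrop flow of value $v$, and suppose that $D<L(v)$. If $f_e>0$, then $\ell_e(f_e)\le D<\ell_e(x_e)$, so $f_e<x_e$. Therefore $x-f$ is a flow of value $w$. Its damage is at least $(v-w)L(v)$, contradicting (2).

**Necessity, Step I: reduction to one block.** Suppose that an internal vertex lies on every route. No other vertex can precede it on one route and follow it on another, since that would give an $s$–$t$ walk avoiding it. So the network is a series composition at this vertex.

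Decompose the network repeatedly in this way. Some resulting block is not a bundle. Give the other blocks latency zero, and work within this block. It has two internally disjoint routes. This is clear if it has an edge $s\to t$, and follows from Menger's theorem otherwise.

**Step II: three routes.** Take a maximum family of internally disjoint routes. Since the block is not a bundle, some route uses an edge outside this family. Follow that route to its first such edge, which leaves a vertex $p$, and continue until it next meets the family, at a vertex $q$. Call this segment $R$. By maximality, $(p,q)\ne(s,t)$. Since the route is simple, one of the following holds.

- Both $p$ and $q$ lie on one member $P_1$, in this order. Reversing the network does not change the game, so we may assume $p\ne s$. Let $P_2$ be another member, and put $T=P_2$.
- The vertices $p$ and $q$ are internal to different members $P_1$ and $P_2$. Let $T$ be the part of $P_2$ from $s$ to $q$.

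Let $e_1$ be the first edge of $P_1$, $e_2$ the last edge of $R$, $e_3$ the edge of $P_1$ leaving $p$, and $e_4$ the first edge of $T$. Make all edges outside $P_1\cup P_2\cup R$ prohibitive. There are exactly three cheap routes. They meet $\{e_1,e_2,e_3\}\cup T$ in $\{e_1,e_2\}$, $\{e_1,e_3\}$ and $T$, respectively.

No route contains both $e_1$ and $e_4$, since both leave $s$. Also, no route contains $e_2$ and all of $T$. In the first case $T$ is already a whole route. In the second, $e_2$ and the last edge of $T$ both enter $q$.

Below, the subscript $i$ refers to $e_i$, and unspecified latencies are zero.

**Step III: some route contains both $e_2$ and $e_4$.** Then $T$ has $j\ge2$ edges. Let $v=3$ and
$$\ell_1(z)=z+9,\qquad\ell_2(z)=100z,\qquad\ell_3(z)=100,\qquad\ell_4(z)=10z+100.$$
Give the other edges of $T$ latency $z/(j-1)$. The unique Wardrop flow puts one unit on each cheap route, and $L(3)=111$. The edges $e_2$ and $e_4$ contribute $100$ and $10$ to the score, and all other edges together contribute $3$.

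By Observation 1, for small $w$ every malicious route contains $e_2$ and $e_4$. It therefore avoids $e_1$ and some edge of $T$. The cheap route through $e_3$ has latency $109+f_1$. The cheap route through $T$ has expected latency strictly below $100+11(f_4+w)$. Thus $D\ge111$ would imply $f_1+f_4>3-w$, which is impossible.

**Step IV: no route contains both $e_2$ and $e_4$.** Let $v=4$, $w=1$ and
$$\ell_1(z)=\min\{z,2\},\qquad\ell_2(z)=(6z-8)^+,\qquad\ell_3(z)=1,\qquad\ell_4(z)=z+1.$$
The loads $(3/2,\,1/2,\,2)$ on $e_2,e_3,e_4$ give a Wardrop flow, so $L(4)=3$. Suppose that an equilibrium has $D\ge3$.

The cheap route through $e_3$ shows that $D=3$ and that $f_1+g_1\ge2$ almost surely. The one through $e_4$ shows that $\mathbb E(f_4+g_4)\ge2$. These two loads sum to at most $4$, so both equal $2$ almost surely. Hence, for a constant $h\in[0,1]$,
$$g_1=h,\qquad g_4=1-h,\qquad f_1=2-h,\qquad f_4=1+h.$$
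By the assumption of this step, $g_2\le h$. The cheap route through $e_2$ gives $c_2\ge1$, so $f_2+h\ge3/2$. In particular $f_2>0$, and hence $c_2=1$.

A flow with $g_2<h$ does strictly less damage than sending $h$ on the cheap route through $e_2$ and $1-h$ on the one through $e_4$. So $g_2=h$ almost surely, and $f_2=3/2-h$.

If $h<1$, sending all malicious flow through $e_1$ and $e_2$ raises the damage by
$$(1-h)(6f_2-f_4)=(1-h)(8-7h)>0.$$
If $h=1$, sending it all through $e_4$ raises the damage by $f_4-f_1-f_2=1/2$. Both cases contradict optimality. Thus every equilibrium has $D<3$. ∎

## C Supplementary Material for Section 6

*Proof of Theorem 5.* Put $\sigma_e=f_e\big(\ell_e(f_e+w)-\ell_e(f_e)\big)$. By convexity, $C(f,g)\le C(f,0)+\sigma\cdot g/w$, with equality when $g$ uses a single route. Hence $\max_gC(f,g)=C(f,0)+\max_P\sigma(P)$, and every $\eta$-equilibrium satisfies
$$\sigma\cdot\bar g/w\ \ge\ \max_P\sigma(P)-\eta. \tag{4}$$

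**Membership.** Let $X$ be the polytope of pairs $(f,p)$ of edge flows with values $v-w$ and $1$. Define $F(f,p)=(c,-\sigma)$, where $c_e=(1-p_e)\ell_e(f_e)+p_e\ell_e(f_e+w)$. The map $z\mapsto\mathrm{Proj}_X(z-F(z))$ is computable in polynomial time and has a Lipschitz constant of polynomial bit length. Finding a point that such a map moves by at most a given rational amount is in PPAD (Etessami and Yannakakis 2010).

For any given $\zeta>0$, this yields $z=(f,p)$ with $F(z)\cdot(z-z')\le\zeta^2$ for all $z'\in X$. Decompose $f$ and $p$ into at most $m$ routes each. Let $\gamma$ send all malicious flow along one route drawn from $p$. At most $\zeta$ units of $f$ use routes that are more than $\zeta$ longer than the shortest. Move these units to a shortest route. Since $F$ is Lipschitz, a value of $\zeta$ with polynomial bit length makes the result an $\eta$-equilibrium.

**Hardness, Step I: construction.** Consider a polymatrix game with $N\ge2$ players and two actions each. Under a mixed profile $y$, action $\alpha$ costs $\sum_\beta Q_{\alpha\beta}y_\beta$, where $\beta$ ranges over the actions of the other players. For some constant $\rho>0$, it is PPAD-hard to find a profile in which no player can gain more than $\rho$ (Rubinstein 2018). After an affine rescaling, which changes $\rho$ by a constant factor, we may assume $Q_{\alpha\beta}\in[1/4,1/2]$.

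Let $\tau$ be a sufficiently small rational constant times $N^{-2}$. Set $W=\tau^{-2}$, $\eta=\tau^2$ and $w=1$. All implied constants below are absolute.

The cheap routes are an edge $s\to t$ of constant latency $2W-1$, and internally disjoint paths called *lanes*. For each ordered pair $(\alpha,\beta)$ of actions of different players, there is a lane with three special edges:

- a *barrier*, with latency $(W-1)z$;
- a *sensor*, with latency $z$;
- an *actuator*, with latency $\tau\big(1+Q_{\alpha\beta}W(z-2)\big)^+$.

There are further lanes whose only special edge is a barrier, called a *spacer*. Special edges are vertex-disjoint and avoid $s$ and $t$. Within a lane, they are joined to one another and to $s$ and $t$ by edges of latency zero.

For each action $\alpha$, form a *branch* by chaining the actuators of the pairs $(\alpha,\cdot)$ and the sensors of the pairs $(\cdot,\alpha)$ with prohibitive edges. An *item* is either the two branches of one player, placed in parallel, or one barrier that is not a spacer.

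Arrange the items in a sequence, with a spacer at each end and between any two consecutive items. Join consecutive members of this sequence by prohibitive edges. The special edges of a lane lie in different items, and the lane visits them in the order of the sequence. The network is therefore acyclic. The rational demand is three times the number of lanes, plus one.

Call a route *full* if it contains every barrier, including the spacers. Every zero-latency edge bypasses a spacer, except the one entering the first spacer and the one leaving the last. Hence full routes correspond exactly to choices of one branch for each player.

**Step II: the malicious player uses full routes.** Consider an $\eta$-equilibrium. A used lane has expected latency at most $2W$, so its rational flow is at most $3$. Hence the edge $s\to t$ is used, and every lane has expected latency at least $2W-1-\eta$. A lane with rational flow at most $1/2$ would have latency at most $3W/2$. Thus every lane has rational flow in $(1/2,3]$ and expected latency $2W-1+O(\eta)$.

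It follows that $\sigma_e\ge(W-1)/2$ on each barrier. The sum of $\sigma_e$ over all other edges is $O(N^2\tau W)$, which is at most $W/8$. So a route that is not full falls short of $\max_P\sigma(P)$ by at least $W/4$. By (4), $\bar g$ puts at most $4\eta/W$ on such routes.

Let $y_\beta$ be the fraction of the rest of $\bar g$ that uses branch $\beta$. Then $y$ is a mixed profile.

**Step III: the profile is an approximate Nash equilibrium.** Let $\varphi$ be the rational flow on lane $(\alpha,\beta)$, and let $a\ge0$ be the expected latency of its actuator. The mean malicious load is $1-O(\eta/W)$ on its barrier and $y_\beta+O(\eta)$ on its sensor. Equating the lane's latency with $2W-1+O(\eta)$ gives
$$W(\varphi-1)=-y_\beta-a+O(\eta).$$
In particular, $W(\varphi-1)\le O(\eta)$. The actuator's load is at most $\varphi+1$, so $a=O(\tau)$. Consequently $W(\varphi-1)=-y_\beta+O(\tau)$ and $\varphi=1+O(\tau^2)$.

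The sensor therefore has $\sigma_e=1+O(\tau^2)$. The actuator has latency zero at load $\varphi$, so it has $\sigma_e=\tau(1-Q_{\alpha\beta}y_\beta)+O(\tau^2)$. Each branch contains $2(N-1)$ edges of each kind. Thus
$$\sigma(\text{branch }\alpha)=2(N-1)(1+\tau)-\tau\sum_\beta Q_{\alpha\beta}y_\beta+O(N\tau^2). \tag{5}$$

The shortfall of a full route from $\max_P\sigma(P)$ is a sum of nonnegative terms, one for each player's choice of branch. By (4), each term has mean at most $2\eta$ under $y$. By (5), no player can gain more than $2\eta/\tau+O(N\tau)=O(N\tau)\le\rho$. The construction has polynomial size, which completes the reduction. ∎
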